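\documentclass[10pt,aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Threshold Laws for Three Bosons near a $d$-wave Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose condensates can now be held at a $d$-wave resonance, but their three-body loss there is known only from numerics and lowest-order estimates. We analyze the zero-energy Skorniakov-Ter-Martirosian (STM) equation to all orders, for a general class of short-range interactions with no trimer exactly at threshold. For isotropic interactions, the first three terms of the recombination rate into the shallow $d$-wave dimer are fixed by two-body parameters, and we give them in closed form with a controlled remainder. The three-body scattering hypervolume is continuous at the resonance and has a universal square-root cusp, which is purely elastic on the quasi-bound side. In the zero-range theory we also obtain the rate to all orders in the background scattering length. When this length is large, the rate oscillates log-periodically with the dimer binding energy.
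\end{abstract}

\maketitle

\section{Introduction}

Experiments on $^{85}$Rb-$^{87}$Rb mixtures \cite{Cui} and on $^{41}$K \cite{XCYao} have made resonant $d$-wave interactions available in Bose gases. Three-body collisions in a condensate are described by the complex scattering hypervolume $D$ \cite{Tan}. Its real part is the effective three-body coupling. Its imaginary part gives the loss, $\dot n=-Ln^3$ with $L=-(\hbar/M)\,{\rm Im}D$ \cite{ZhuTan}.

The behavior of $L$ and $D$ at a $d$-wave resonance has remained unclear. Yao, Zhang, Qi and Zhai \cite{Yao} solved a separable model numerically. They found an almost flat loss rate on the quasi-bound side and a rise on the bound side, and power counting of one diagram suggested that the rise follows the square root of the binding energy. Enhanced loss also appears in calculations with Lennard-Jones \cite{Wang} and realistic multichannel potentials \cite{Kersbergen}. For a Gaussian potential, Zhu and Tan \cite{ZhuTan} left open whether ${\rm Re}D$ diverges and whether ${\rm Im}D$ jumps at the resonance. For a square well, Mestrom {\it et al.} \cite{MestromSW} saw no feature in either.

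Two analytical works are close to ours. Tan's expansion of the three-boson wave function \cite{Tan} contains its $d$-wave component, but it is made at fixed detuning and does not reach the dimer pole. For $p$-wave resonant mixtures, Ref.~\cite{MestromP} showed that three successive two-body collisions give a universal divergence of $D$. The same sequence of collisions produces our leading term. For $d$-waves, however, its singular part vanishes at resonance and is smaller than the non-universal background, so all other diagrams have to be controlled.

In this work we provide that control. Let $a$ be the $s$-wave scattering length and $E_d$ the $d$-wave dimer energy, with $|E_d|=\hbar^2\kappa^2/M$. Define $v$ by $k^5\cot\delta_2=-1/a_d-k^2/v+\dots$, and let $w=4\pi/3-\sqrt3$. For isotropic interactions, under the assumptions of Secs.~II and III, we obtain three results.

i) On the bound side, the loss coefficient into the shallow dimer is
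\begin{equation}
L_d=\frac{160\pi^2}{\sqrt3}\frac{\hbar}{M}\,a^2v\kappa
\left[1-\Big(\frac{8\pi}{\sqrt3}-12\Big)a\kappa+\frac{16w}{15\pi}a^2\kappa^2\ln\frac{q_0}{\kappa}\right]+O(\kappa^3),
\label{main1}
\end{equation}
where $q_0$ is any fixed momentum. No three-body parameter enters these terms.

ii) On both sides of the resonance,
\begin{equation}
D=D_0+80\pi^2a^2v\,\mu\left[1-\frac{4(2\pi-3\sqrt3)}{\pi}\,a\mu\ln\frac{q_0}{\mu}\right]+O(\kappa^2).
\label{main2}
\end{equation}
Here $D_0$ is finite, $\mu=2\kappa/\sqrt3$ on the quasi-bound side, and $\mu=-2i\kappa/\sqrt3$ on the bound side. This answers the questions of Ref.~\cite{ZhuTan} and explains the observation of Ref.~\cite{MestromSW}.

iii) When $|a|$ is much larger than the interaction range, we find $L_d$ for arbitrary $a\kappa$, at leading order in the range. For $|a|\kappa\gg1$ it is $a^4v\kappa^3$ times an explicit log-periodic function.

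\section{The Model}

We set $\hbar=M=1$, write $\int_{\bf k}=\int d^3k/(2\pi)^3$, and use real spherical harmonics. The relative motion of a pair is governed by $p^2+V$ acting on even functions, with
\begin{equation}
V({\bf p},{\bf p}')=u({\bf p})\cdot J\,u({\bf p}').
\end{equation}
The form factor $u({\bf p})$ is a real vector in a Hilbert space $\mathcal H$, and the dot product is bilinear. The real symmetric invertible operator $J$ depends analytically on a tuning parameter $\lambda$. We treat two classes together.

(a) Any bounded central potential $(1+\lambda)V(r)$ that decays at least exponentially. Here $\mathcal H=L^2(d^3r)$, $u({\bf p})=|V(r)|^{1/2}\cos({\bf p}\cdot{\bf r})$, and $J=\pm(1+\lambda)$ according to the sign of $V(r)$.

(b) Any finite-rank potential whose form factors are Gaussians times $p^\ell Y_{\ell m}(\hat p)$ with even $\ell$, and for which $J$ does not mix different $(\ell,m)$. The model of Ref.~\cite{Yao} has two such components, $(0,0)$ and $(2,0)$, and is anisotropic.

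In both classes $u$ is even, $u$ and its derivatives are bounded in norm, and the map $\varphi\mapsto\int_{\bf p}u\varphi$ is bounded on $L^2$. If $P$ projects on the $\ell=2$ part of $\mathcal H$, then
\begin{equation}
u({\bf p})=u(0)+O(p^2),\qquad Pu({\bf p})=O(p^2).
\label{small}
\end{equation}

At $\lambda=0$ the pair has $N_d$ zero-energy $d$-wave bound states, in channels $m$ with identical radial interactions. Their energy crosses zero linearly in $\lambda$. There is no other zero-energy bound state or resonance, so $a$ is finite. An isotropic interaction has $N_d=5$, while Ref.~\cite{Yao} has $N_d=1$. All estimates below are uniform for small $\lambda$. We write $f=O_*(\omega)$ when $|f|+q|\nabla_{\bf q}f|\le C\omega$.

The two-body $T$-matrix at energy $-y^2$ is
\begin{equation}
t({\bf p},{\bf p}';-y^2)=u({\bf p})\cdot\tau\,u({\bf p}'),\qquad
\tau^{-1}=J^{-1}+\int_{\bf p}\frac{u({\bf p})\otimes u({\bf p})}{p^2+y^2}.
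\end{equation}
A spectator of momentum $q$ corresponds to $y=\sqrt3q/2-i0$, and we then write $\tau(q)$. In position space the integral has the kernel $e^{-y|{\bf r}-{\bf r}'|}/4\pi|{\bf r}-{\bf r}'|$ between two form factors. It is therefore compact and analytic near $y=0$. Its term linear in $y$ is $-y\,u(0)\otimes u(0)/4\pi$, which gives
\begin{equation}
t({\bf p},0;-3q^2/4)=4\pi a+2\sqrt3\pi a^2q+O(p^2+q^2).
\label{ts}
\end{equation}
The odd powers of $y$ appear as $y^{2n+1}|{\bf r}-{\bf r}'|^{2n}$, so in the $d$-wave sector they start at $y^5$.

Let $\chi_m$ be the null vector of $\tau^{-1}$ at $y=\lambda=0$ in a resonant channel, and let $g_m=u\cdot\chi_m$. We normalize the zero-energy wave function $-g_m/p^2$ to unity. The eigenvalue of $\tau^{-1}$ near zero is then $-y^2-c\lambda+\dots$ with $c\neq0$. Comparing the on-shell $T$-matrix with the definition of $v$ gives
\begin{equation}
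g_m({\bf p})=4\pi\sqrt v\,p^2Y_{2m}(\hat p)+O(p^4),
\label{g}
\end{equation}
with $v$ taken at resonance.

The even part of this eigenvalue vanishes at $y=\pm y_0$, where $y_0^2=-c\lambda+O(\lambda^2)$. Its odd part is $O(y^5)$, so the true zeros are $y_\pm=\pm y_0+O(y_0^4)$. We set $E_d=-y_+^2$ on the bound side and $E_d=-y_0^2$ on the quasi-bound side. By the Weierstrass preparation theorem, $(y-y_+)(y-y_-)\tau$ is analytic in $(y,\lambda)$. For $y\geq0$ this prefactor equals $(y^2+E_d)[1+O_*(\kappa^3)]$.

Now take a smooth cutoff $\zeta(q)$, equal to one for $q<q_0/2$ and to zero for $q>q_0$, with $q_0$ small and fixed. Separating $\zeta P\tau$ from the rest gives
\begin{equation}
\tau(q)=G_d(q)N(q)+\tau_r(q),\qquad G_d(q)=\frac{1}{-3q^2/4-E_d+i0},
\label{split}
\end{equation}
where $N=PNP$ vanishes for $q>q_0$ and
\begin{equation}
N=N_0+O_*(\kappa^2),\qquad N_0=\zeta\sum_m\chi_m\otimes\chi_m+O_*(q^2).
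\label{N}
\end{equation}
A subscript $0$ on an operator or amplitude denotes its value at $\lambda=0$. The remainder $\tau_r$ is smooth in $(q,\lambda)$ and bounded at large $q$, apart from finitely many simple poles due to deep dimers. The positions and residues of these poles are smooth in $\lambda$. On the bound side, $G_d$ has its pole at $q_d=2\kappa/\sqrt3$.

\section{STM equation at the resonance}

For three atoms incident at zero momentum, the scattered wave is a sum over the three choices of spectator of
\begin{equation}
-\frac{(2\pi)^3\delta({\bf q})\,t({\bf p},0;0)+X({\bf p},{\bf q})}{p^2+3q^2/4},\qquad
X({\bf p},{\bf q})=u({\bf p})\cdot\tau(q)A({\bf q}).
\label{wave}
\end{equation}
The Faddeev equation \cite{Faddeev} then takes the STM form
\begin{equation}
A=S+KA,\qquad (KA)({\bf q})=\int_{\bf k}W({\bf q},{\bf k})\tau(k)A({\bf k}),
\label{STM}
\end{equation}
with
\begin{equation}
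W({\bf q},{\bf k})=-\frac{2\,u({\bf k}+{\bf q}/2)\otimes u({\bf q}+{\bf k}/2)}{\Delta},\qquad
S({\bf q})=-\frac{2\,u({\bf q}/2)\,t({\bf q},0;0)}{q^2},
\end{equation}
and $\Delta=q^2+k^2+{\bf q}\cdot{\bf k}$. We first show that Eq.~\eqref{STM} can be solved uniformly through the resonance. The argument adapts standard compactness methods for Faddeev equations \cite{Faddeev,Sobolev}.

Put $\rho=q+k$, so that $\Delta\geq\rho^2/4$. For bounded $\rho$, Eq.~\eqref{small} implies
\begin{equation}
|\partial^nW|\le C\rho^{-2-n},\qquad |\partial^n(PW)|+|\partial^n(WP)|\le C\rho^{-n}.
\label{Wb}
\end{equation}
At large $\rho$, $W$ and its derivatives are $O(\rho^{-2})$. The second bound in Eq.~\eqref{Wb} is the essential one: the $d$-wave vertex cancels the infrared singularity of the exchanged atom.

Poles are handled by one rule. Suppose $|f|+k|\partial_kf|\le\omega(k)$, where $\omega$ changes by a bounded factor on each interval $[k,2k]$. Then
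\begin{equation}
\Big|\int_{k<q_0}G_df\Big|\le C\int_{k<q_0}\frac{\omega(k)}{k^2+\kappa^2}.
\label{rule}
\end{equation}
This is immediate except on the shell $q_d/2<k<2q_d$ on the bound side. There we subtract the value of the radial numerator at $q_d$. The difference is bounded using the derivative, and $\int dk/(k-q_d-i0)$ over the shell is a constant. The deep poles are treated in the same way.

Choose $Q$ above twice the momenta of all poles and above $q_0$, and use the norm
\begin{equation}
\|A\|=\sup_{0<q<Q}q^{1/2}\big(|A|+q|\nabla A|\big)+\Big(\int_{q>Q}|A|^2\Big)^{1/2}.
\end{equation}
For $\|A\|\le1$, $q<Q$ and $n=0,1,2$, Eqs.~\eqref{Wb} and \eqref{rule} give
\begin{equation}
q^n|\nabla^nKA|\le C\int_{k<Q}k^{-1/2}\Big(\frac1{\rho^2}+\frac1{k^2+\kappa^2}\Big)+C\int_{k>Q}\frac{|A|}{k^2}\le C'.
\label{Kb}
\end{equation}
Thus $K$ gains one derivative and a factor $q^{1/2}$. Up to a uniformly small tail from large $k$, the values of $KA$ and its gradient are superpositions of $u$ and its derivatives at bounded momenta. They therefore lie in a compact subset of $\mathcal H$, and the Arzel\`a-Ascoli theorem shows that this block of $K$ is compact. The block with $q>Q>k$ is smooth and $O(q^{-2})$, and is compact for the same reason.

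In the remaining block, $q,k>Q$, the operator $W$ is multiplication by $1/\Delta$ placed between two bounded maps. Its part with $\Delta<\Delta_c$ is Hilbert-Schmidt, and the rest has norm $O(1/\Delta_c)$. Hence $K$ is compact.

The operator $K$ is also norm continuous at $\lambda=0$. Since $G_d-G_{d,0}=E_dG_dG_{d,0}$, the change of $G_d$ contributes at most
\begin{equation}
C\int_{k<q_0}\frac{\kappa^2k^{-1/2}}{k^2(k^2+\kappa^2)}=O(\kappa^{1/2}).
\end{equation}
The changes of $N$ and of the smooth part of $\tau_r$ are $O(\kappa^2)$. The deep poles move by $O(\kappa^2)$, and the Cauchy integral of a $C^1$ function is H\"older continuous in the position of the pole.

Our only three-body assumption is that $1$ is not an eigenvalue of $K_0$. For isotropic interactions this is needed only at zero total angular momentum. It excludes the accident that a trimer reaches threshold at exactly the same $\lambda$ as the dimer. The trimer resonances reported in Refs.~\cite{Wang,ZhuTan,MestromSW} are all displaced from the $d$-wave resonance. By the Fredholm alternative, $(1-K)^{-1}$ then exists and is uniformly bounded for small $\lambda$.

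The source $S\sim q^{-2}$ is too singular for our norm, so we write
\begin{equation}
A=A_s+\tilde A,\qquad A_s=\zeta(q)\Big(-\frac{8\pi a}{q^2}+\frac{16\pi^2a^2}{3q}\Big)u(0).
\label{As}
\end{equation}
Then $(1-K)\tilde A=\tilde S$, where $\tilde S=S+KA_s-A_s$. The $q^{-2}$ terms of $\tilde S$ cancel by Eq.~\eqref{ts}. The $q^{-1}$ terms cancel because $\int_{\bf k}1/(k^2\Delta)=1/(12q)$. The rest is bounded by a multiple of $\int_{k<q_0}1/(k\rho^2)$, so $\tilde S=O_*(1+|\ln q|)$. At large $q$ it is $O(q^{-2})$.

Only the nonresonant $s$-wave $T$-matrix enters $\tilde S$, so the same bounds hold for $\partial_\lambda\tilde S$. We conclude that
\begin{equation}
\|\tilde A\|\le C,\qquad PA=O_*(1).
\label{apriori}
\end{equation}
The second bound follows from the first by applying $P$ to Eq.~\eqref{STM} and using Eq.~\eqref{Wb}. By uniqueness, $A$ is even in ${\bf q}$.

\section{Three-body recombination rate}

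The amplitude for producing the shallow dimer is $B_m=\chi_m\cdot A$. By Eq.~\eqref{STM},
\begin{equation}
B_m({\bf q})=-\frac{2g_m({\bf q}/2)\,t({\bf q},0;0)}{q^2}
-2\int_{\bf k}\frac{g_m({\bf k}+{\bf q}/2)}{\Delta}X({\bf q}+{\bf k}/2,{\bf k}).
\label{B}
\end{equation}
The first term is $-8\pi^2a\sqrt v\,Y_{2m}(\hat q)+O_*(q^2)$. In the second we write
\begin{equation}
X({\bf p},{\bf k})=\zeta(k)x(k)+X_r({\bf p},{\bf k}),\qquad
x(k)=-\frac{32\pi^2a^2}{k^2}+\frac{16\pi^2wa^3}{k}.
\end{equation}
Equations~\eqref{ts}, \eqref{As} and \eqref{apriori} show that $X_r=O(k^{-1/2}+p^2/k^2)$ at small $k$, with the pole understood as in Eq.~\eqref{rule}. All non-universal information, including every rescattering through the resonant channel, is contained in $X_r$.

The part of the integrand containing $X_r$ is bounded by $C\rho^2k^{-5/2}$ at small $k$, and each ${\bf q}$ derivative costs at most a factor $1/\rho$. Its second derivatives are thus bounded by the integrable function $k^{-5/2}$. The same is true of the $O(p^4)$ part of $g_m$ multiplied by $\zeta x/\Delta$. Larger $k$ are covered by the estimates used for Eq.~\eqref{Kb}. These contributions form an even function of ${\bf q}$ with uniformly bounded second derivatives. They therefore equal $\beta_m+O_*(q^2)$, where $\beta_m$ is independent of ${\bf q}$ and continuous at $\lambda=0$.

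The rest of the integral is explicit. With ${\bf p}={\bf k}+{\bf q}/2$ and $z=k/q$, define the averages over $\hat k$
\begin{equation}
\Big\langle\frac{q^2}{\Delta}\Big\rangle=F_0(z)=\frac1{2z}\ln\frac{1+z+z^2}{1-z+z^2},\qquad
\Big\langle\frac{p^2Y_{2m}(\hat p)}{\Delta}\Big\rangle=F_2(z)Y_{2m}(\hat q).
\end{equation}
For $q=1$ one has $p^2=\Delta-3/4$ and ${\bf p}\cdot\hat q=\Delta-z^2-1/2$. Inserting these in $p^2P_2(\hat p\cdot\hat q)$, with $P_2$ the Legendre polynomial, gives
\begin{equation}
F_2(z)=\frac32\Big(z^4+z^2+\frac12\Big)F_0(z)-\frac{3z^2+1}{2}.
\end{equation}
At large $z$, $F_2=1/(20z^2)+O(z^{-4})$. The Mellin transforms $M_\ell(s)=(2/\pi)\int_0^\infty z^sF_\ell\,dz$, for $|{\rm Re}\,s|<1$, are
\begin{equation}
M_0(s)=\frac{2\sin(\pi s/6)}{s\cos(\pi s/2)},\qquad
M_2(s)=\frac32\Big[M_0(s+4)+M_0(s+2)+\frac12M_0(s)\Big].
\label{M}
\end{equation}
The first is standard \cite{BH}. The second follows by splitting the integral at $z=1$ and continuing each half in $s$, since pure powers cancel between the halves. In particular,
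\begin{equation}
c_1\equiv8M_2(0)=2\pi-3\sqrt3.
\end{equation}

The remaining contribution to Eq.~\eqref{B} is $-(4\sqrt v/\pi)Y_{2m}\int dk\,k^2\zeta x\,F_2(k/q)$. It involves two integrals,
\begin{equation}
\int dk\,\zeta F_2=\frac{\pi c_1q}{16}+O_*(q^2),\qquad
\int dk\,\zeta kF_2=\frac{q^2}{20}\ln\frac{q_0}{q}+O_*(q^2).
\end{equation}
Collecting all terms, we find
\begin{equation}
B_m({\bf q})=\beta_m-8\pi^2a\sqrt v\,f(q)Y_{2m}(\hat q)+O_*(q^2),\qquad
f(q)=1-c_1aq+\frac{2w}{5\pi}a^2q^2\ln\frac{q_0}{q}.
\label{Bres}
\end{equation}
For an isotropic interaction, $B_m$ must be proportional to $Y_{2m}(\hat q)$, and hence $\beta_m=0$.

The coefficients in $f$ agree with the $d$-wave term in Eq.~(40a) of Ref.~\cite{Tan}, which was obtained for $q\to0$ at fixed detuning. The new content of Eq.~\eqref{Bres} is that its remainder is uniform in $q/\kappa$. It can therefore be used at the pole $q=q_d$.

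By Eq.~\eqref{N}, the residue of $\tau$ at this pole is built from vectors $\chi_m+O(\kappa^2)$ in the $d$-wave sector. Since $PA$ is bounded, the pole term of Eq.~\eqref{wave} is $\sum_m\varphi_m({\bf p})G_d(q)[B_m+O(\kappa^2)]$, where $\varphi_m$ are the normalized dimer states. Up to this correction, the outgoing flux in the three arrangements is
\begin{equation}
\mathcal J=3\cdot2\pi\sum_m\int_{\bf q}|B_m|^2\,\delta(\kappa^2-3q^2/4)=\frac{q_d}{2\pi^2}\sum_m\int d\hat q\,|B_m(q_d\hat q)|^2 .
\end{equation}
A condensate has $\mathcal Jn^3/6$ events per unit volume and time, and each removes three atoms from it. Thus $L_d=\mathcal J/2$, or
\begin{equation}
L_d=q_d\Big[16\pi^2N_d\,a^2v\,f(q_d)^2+\frac1\pi\sum_m|\beta_m|^2\Big]+O(\kappa^3).
\label{Ld}
\end{equation}
Setting $N_d=5$ and $\beta_m=0$ gives Eq.~\eqref{main1}.

In the anisotropic model of Ref.~\cite{Yao}, symmetry also allows the dimer to leave in an $s$-wave, with amplitude $\beta_m$. Equation~\eqref{Ld} establishes the square-root law suggested there to all orders. It also gives the universal lower bound $\lim_{\kappa\to0}L_d/\kappa\geq32\pi^2a^2v/\sqrt3$ for that model.

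To estimate the rate for atoms, consider a deep single-channel potential $-16r_{\rm vdW}^4/r^6$. Its $d$-wave resonance occurs at $a\approx0.956\,r_{\rm vdW}$ \cite{Gao}. The zero-energy reduced radial function is proportional to $\sqrt r\,J_{5/4}(2r_{\rm vdW}^2/r^2)$, and by Eq.~\eqref{g} its normalized tail is $3\sqrt v/r^2$. Using $\int_0^\infty J_{5/4}^2(z)\,dz/z^2=16/(21\pi)$, we obtain
\begin{equation}
v=\frac{7\pi r_{\rm vdW}^3}{48\,\Gamma(9/4)^2}\approx0.357\,r_{\rm vdW}^3,\qquad
L_d\approx3.0\times10^2\,\frac{\hbar}{M}\,r_{\rm vdW}^5\kappa .
\end{equation}
This prediction has no adjustable parameter. Our error bounds apply when the tail is cut off at any finite radius, but we have not shown them to be uniform in that radius.

\section{Scattering hypervolume}

The hypervolume is defined by \cite{Tan,MestromSW}
\begin{equation}
X(0,{\bf q})=x(q)+64\pi wa^4\ln(q|a|)+6\pi ab+\frac D3+o(1),\qquad q\to0,
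\end{equation}
where $t({\bf p},0;0)=4\pi a-bp^2+\dots$. We insert $A=S+KA_s+K\tilde A$. The first two terms involve only the nonresonant $s$-wave $T$-matrix, and their finite part is smooth in $\lambda$. In the last term we may set $q=0$ under the integral. Writing $\langle A,A'\rangle=\int_{\bf k}A\cdot A'$, we find
\begin{equation}
D=D_s+3\langle S,\tau\tilde A\rangle,
\end{equation}
where $D_s$ is Lipschitz in $\lambda$.

Let $\delta$ denote the change from $\lambda=0$. The equation for $\tilde A$ gives $(1-W\tau_0)\delta\tilde A=\delta\tilde S+W\delta\tau\tilde A$. We pair this with $\tau_0A_0$, and use the symmetry of $W$ and $\tau_0$ together with $W\tau_0A_0=A_0-S_0$. The result is
\begin{equation}
\langle S_0,\tau_0\,\delta\tilde A\rangle=\langle A_0,\tau_0\,\delta\tilde S\rangle+\langle A_0-S_0,\delta\tau\tilde A\rangle .
\end{equation}
This eliminates the unknown $\delta\tilde A$ and leaves the exact identity
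\begin{equation}
\delta\langle S,\tau\tilde A\rangle=\langle A_0,\delta\tau\tilde A\rangle+\langle\delta S,\tau\tilde A\rangle+\langle A_0,\tau_0\,\delta\tilde S\rangle .
\end{equation}
The last two terms are $O(\kappa^2)$, since their integrands are $O(\kappa^2k^{-5/2})$ at small $k$.

In the first term we write $\delta\tau=\delta G_d\,N_0+G_d\,\delta N+\delta\tau_r$. The part $\delta\tau_r$ contributes $O(\kappa^2)$. This includes the motion of the deep poles, because Eq.~\eqref{STM} makes $A_0$ and $\tilde A$ smooth there, with uniformly bounded derivatives. By Eqs.~\eqref{N} and \eqref{apriori}, the contributions of $G_d\,\delta N$ and of the $O_*(k^2)$ part of $N_0$ are both bounded by $C\kappa^2\int_{k<q_0}(k^2+\kappa^2)^{-1}=O(\kappa^2)$. Therefore
\begin{equation}
D-D_0=3\sum_m\int_{\bf q}\zeta\,\delta G_d\,B_{m,0}B_m+O(\kappa^2),\qquad
\delta G_d=\frac{4\mu^2}{3q^2(q^2+\mu^2)},
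\label{dD}
\end{equation}
with $\mu^2=4(E_d-i0)/3$.

For an isotropic interaction, Eq.~\eqref{Bres} shows that the angular average of $B_{m,0}B_m$ at small $q$ is $16\pi^3a^2v(1-2c_1aq)+O_*(q^2|\ln q|+\kappa^2)$. The error term contributes $O(\kappa^2)$. The two integrals left are
\begin{equation}
\int_{\bf q}\zeta\,\delta G_d=\frac{\mu}{3\pi}+O(\kappa^2),\qquad
\int_{\bf q}\zeta q\,\delta G_d=\frac{2\mu^2}{3\pi^2}\ln\frac{q_0}{\mu}+O(\kappa^2),
\end{equation}
and Eq.~\eqref{main2} follows. For an anisotropic interaction, Eq.~\eqref{dD} gives instead $D-D_0=\mu\,[16\pi^2N_da^2v+\sum_m\beta_m^2/\pi]+o(\kappa)$.

Equation~\eqref{main2} has three consequences. First, ${\rm Re}D$ does not diverge and ${\rm Im}D$ does not jump. Barring a trimer exactly at threshold, this settles both questions of Ref.~\cite{ZhuTan}. For $a\neq0$, ${\rm Im}D$ has infinite slope on the bound side, which can resemble a jump on a finite grid.

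Second, both singular terms are real on the quasi-bound side, even when deep dimers exist. The loss rate there varies only by $O(E_d)$, while the elastic coupling has a square-root cusp. On the bound side, the imaginary part of the singular terms reproduces the first two terms of $-L_d$. The loss into deep dimers is thus $L(E_d=0)+O(E_d)$ on both sides.

Third, the singular terms vanish with $a$. For a square well of radius $r_0$ and depth $k_0^2$, a $d$-wave state reaches threshold when $j_1(k_0r_0)=0$, that is, when $\tan k_0r_0=k_0r_0$. This is exactly the condition for $a=r_0-\tan(k_0r_0)/k_0$ to vanish. The square well therefore has $D=D_0+O(E_d)$, and Eq.~\eqref{Bres} gives $L_d=O(\kappa^5)$. The featureless crossing seen in Ref.~\cite{MestromSW} is a special property of that potential.

\section{Large background scattering length}

Equation~\eqref{main1} requires $|a|\kappa\ll1$. We now let both $|a|$ and $1/\kappa$ be much larger than the range of an isotropic interaction, with $a\kappa$ arbitrary. In this section we use the zero-range effective theory \cite{BH} at first order in $v$. We solve it exactly, but we do not prove a remainder bound for finite-range potentials.

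The $s$-wave $T$-matrix is now $4\pi/(1/a-\sqrt3q/2)$. Writing $X=-32\pi^2a^2\psi(q)/q^2$, Eqs.~\eqref{STM} and \eqref{B} become
\begin{equation}
\psi(q)=1+\frac{\sqrt3}{2}aq\,\psi(q)-\frac{4a}{\pi}\int_0^\infty dk\,F_0(k/q)\psi(k),
\label{psi}
\end{equation}
\begin{equation}
f(q)=1-\frac{16a}{\pi}\int_0^\infty dk\,F_2(k/q)\psi(k),\qquad L_d=80\pi^2a^2v\,q_d|f(q_d)|^2.
\label{fdef}
\end{equation}
Equation~\eqref{psi} is known to be solvable by Barnes integrals \cite{Macek,Mora}. We give the solution in a convenient form and then compute its $d$-wave projection.

Let $\xi=-\sqrt3aq/2$. The case $a>0$ is reached by continuing to $\arg\xi=\pi$, which makes the $s$-wave dimer outgoing. The operator on the right of Eq.~\eqref{psi} maps $\xi^s$ to $-\Lambda(s)\xi^{s+1}$, where $\Lambda=1-4M_0/\sqrt3$ and $\Lambda(0)=-w/\sqrt3$. The only zeros of $\Lambda$ in $|{\rm Re}\,s|\le1$ are the Efimov roots $\pm is_0$, with $s_0\approx1.00624$ \cite{BH}.

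The even function $\Omega(s)=\Lambda(s)(s^2-1)/(s^2+s_0^2)$ is analytic and nonzero in this strip, and $\ln\Omega=O(s^{-2})$. For $0<{\rm Re}\,s<1$ define
\begin{equation}
h(s)=h_0\,\frac{\Gamma(s+is_0)\Gamma(s-is_0)}{\Gamma(s-1)\Gamma(s+1)}
\exp\Big[-\frac12\int_{-\infty}^{\infty}d\nu\,\ln\Omega(i\nu)\cot\pi(s-i\nu)\Big].
\end{equation}
By the Plemelj formula, the exponential is multiplied by $\Omega(s)$ under $s\to s+1$. Hence $h(s+1)=\Lambda(s)h(s)$, which continues $h$ beyond the strip. The function $h$ has simple zeros at $s=0$ and $s=1$, and we fix $h_0$ by $h'(0)=1$. The solution of Eq.~\eqref{psi} is
\begin{equation}
\psi=1+\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,c(s)\xi^s,\qquad
c(s)=-\pi^2h(s)\,\frac{\cos\pi s+\coth(\pi s_0)\cot\Theta\,\sin\pi s}{\sin^2\pi s},
\end{equation}
where $\Theta$ is free. Indeed, $c(s+1)=-\Lambda(s)c(s)$, and $c$ decays as $e^{-\pi|{\rm Im}\,s|}$. Substitution in Eq.~\eqref{psi} moves the contour to ${\rm Re}\,s=3/2$. The only pole in between is at $s=1$, and its residue $\Lambda(0)\xi$ cancels the image $-\Lambda(0)\xi$ of the constant term.

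Equation~\eqref{fdef} now gives the rate for every $a\kappa$ through
\begin{equation}
f(q)=1-c_1aq-8aq\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,c(s)M_2(s)\xi^s .
\label{main3}
\end{equation}
The integral converges for both signs of $a$, because $M_2$ decays as $e^{-\pi|{\rm Im}\,s|/3}$. For small $\xi$, the double pole at $s=1$ reproduces the logarithm in Eq.~\eqref{Bres}.

For large $|\xi|$ we move the contour to the left. The pole at $s=0$ cancels the constant in $\psi$, and the poles at $\pm is_0$ give
\begin{equation}
\psi\to-\frac{\mathcal C}{\sin\Theta}\sin\Big(s_0\ln\frac{\sqrt3q}{\kappa_*}-i\eta\Big),\qquad
\Theta=s_0\ln\frac{-a\kappa_*}{2}+\arg h_r+i\eta.
\end{equation}
Here $h_r$ is the residue of $h$ at $is_0$, and $\mathcal C=2\pi^2|h_r|\cosh(\pi s_0)/\sinh^2(\pi s_0)$. We have fixed $\Theta$ by the usual short-distance condition. The parameter $\eta$ describes loss into deep dimers, and for $\eta=0$ an Efimov trimer at $1/a=0$ has energy $-\kappa_*^2$ \cite{BH,Gogolin}.

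To find $|h_r|$, we use the reflection formula of the Gamma function. The exponential factors cancel in $h(s)h(1-s)$, so
\begin{equation}
\Lambda(s)h(s)h(-s)=\frac{h_0^2\sin^2\pi s}{\sin^2\pi s+\sinh^2\pi s_0}.
\end{equation}
The limit $s\to0$ fixes $h_0^2$, and the limit $s\to is_0$ then fixes $|h_r|^2$. The result is
\begin{equation}
\mathcal C^2=\frac{2\pi w\coth\pi s_0}{\sqrt3\,\Lambda_1},\qquad
\Lambda_1=\frac{d\Lambda(i\nu)}{d\nu}\Big|_{\nu=s_0}\approx1.353 .
\end{equation}

The same two poles dominate Eq.~\eqref{main3}. From Eq.~\eqref{M}, $M_2(is_0)\approx0.04778-0.04128\,i$. For $|a|\kappa\gg1$ we thus obtain
\begin{equation}
L_d\to C_d\,\frac{\hbar}{M}\,a^4v\kappa^3\,
\frac{\sin^2[s_0\ln(\kappa/\kappa_*)+\phi]+\sinh^2\eta}{|\sin\Theta|^2},
\label{efimov}
\end{equation}
with
\begin{equation}
C_d=\frac{40960\pi^2}{3\sqrt3}\,\mathcal C^2|M_2(is_0)|^2\approx2.05\times10^3,\qquad
\phi=s_0\ln2+\arg M_2(is_0)\approx-0.015 .
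\end{equation}
Because $\phi$ is small, the minima of this channel occur when the $d$-wave dimer is almost degenerate with an Efimov trimer of the unitary limit.

For $a<0$ and small $\eta$, the known condensate loss into deep dimers is $192\pi^2w\coth(\pi s_0)\,\eta\,a^4/|\sin\Theta|^2$ \cite{Petrov}. Equation~\eqref{efimov} has the same dependence on $a$. The shallow $d$-wave dimer therefore acts as an additional inelasticity
\begin{equation}
\eta_d=\frac{1280\pi|M_2(is_0)|^2}{27\Lambda_1}\,v\kappa^3\sin^2\Big(s_0\ln\frac{\kappa}{\kappa_*}+\phi\Big),
\end{equation}
whose numerical prefactor is about $0.44$. The inelasticity parameter is normally fitted to data, but this part of it is determined by $v$, $\kappa$ and $\kappa_*$.

\section{Conclusion}

We have determined the singular behavior of zero-energy three-boson scattering at a $d$-wave resonance, for local and separable short-range interactions and to all orders. For isotropic interactions, the onset of recombination and the cusp of the hypervolume are both set by the two-body combination $a^2v$. The loss into deep dimers has no such cusp. At large background scattering length, the zero-range theory predicts a crossover from the square-root law to a log-periodically modulated $\kappa^3$ law.

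In an experiment, the isotropic results require $|E_d|$ to exceed the temperature, the chemical potential and the dipolar splitting of the dimer levels. Equation~\eqref{main1} can then be tested without fitting any three-body parameter.

\end{document}
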